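# Recoil limit to the temperature of an optically loaded Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the threshold temperature $T_{th}$ that separates heating from cooling when a Bose-Einstein condensate is loaded by spontaneous emission, and we minimize it over all motional states of the reservoir. Within Bogoliubov theory the threshold is unique and strictly positive in any trap. For a spherical Thomas-Fermi condensate of large optical depth OD, and a recoil energy $E_r$ well above the chemical potential and the temperature, every reservoir deposits a heat of at least $8E_r/{\rm OD}$ per loaded atom. A beam moving at the recoil velocity attains this value. The lowest threshold follows in closed form, and it grows with the number of atoms. We also obtain the condition under which loading can cool at all.

An atom laser draws its beam from a Bose-Einstein condensate (BEC), and stops when the condensate is used up [1]. Continuous-wave (cw) operation therefore calls for a pump that works while atoms are being extracted. Refilling was first demonstrated by merging condensates [2], and a strontium BEC has since been sustained indefinitely [3]. The pump must also keep the gas cold, because thermal excitations degrade the coherence of the beam [4].

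The pump may be collisional or optical. In collisional schemes, evaporation carries away the energy of the incoming atoms [5], and the performance of a hot source is set by its phase-space flux [6]. In optical schemes, excited atoms decay into the condensate and the emitted photon makes the transfer irreversible [7,8]. Reabsorption of this photon can be suppressed by making the decay slow [9], or by using a suitable three-level system [8]. Optical pumping of a BEC has been observed with falling atoms whose momentum compensates the recoil [10,11].

The temperature of an optically loaded BEC in the Thomas-Fermi (TF) regime was studied by Floegel, Santos and Lewenstein [12]. They expressed the cooling condition through sums over Bogoliubov modes, and evaluated it numerically for thermal reservoirs and a recoil energy equal to the trap level spacing. They found a threshold $T_{th}$ below which loading heats the gas, and suggested that a tightly confined reservoir could cool a BEC down to $T=0$. To our knowledge, neither a formula for $T_{th}$ nor a bound valid for all reservoirs has been given since. Asymptotic temperatures are known for condensates that lose atoms [13–15], where there is no recoil and no reservoir to optimize. It is also known that a BEC enhances spontaneous emission [16], and that collective decay rates are governed by the optical depth [17,18]. The latter results concern the emission rate rather than the heat.

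In the present paper we solve the model of ref. [12] for an arbitrary reservoir. We first reduce the threshold to an entropy balance. We then prove, within Bogoliubov theory, that this balance has exactly one solution, and we bound the heat from both sides. Finally, we find the optimal reservoir in the TF limit. The main results are eqs. (20) and (23).

We set $\hbar=k_B=1$ and consider $N$ ground-state bosons of mass $m$ with repulsive coupling constant $g$. Their one-body Hamiltonian is $h=p^2/2m+V_{tr}$, with a confining potential $V_{tr}\ge0$. An excited atom in the motional state $\rho_e$, of finite mean energy, decays at the bare rate $\gamma$. The photon has wave number $k=2\pi/\lambda$ and normalized angular distribution $W(\Omega)=W(-\Omega)$, and $E_r=k^2/2m$. The state in which the atom arrives, and the jump superoperator of the gas, are

$$
\sigma=\int d\Omega\,W e^{-i\vec k\cdot\vec r}\rho_e\,e^{i\vec k\cdot\vec r}=\sum_a|f_a\rangle\langle f_a| ,\qquad
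\mathcal J\rho=\gamma\sum_a a^\dagger(f_a)\,\rho\,a(f_a),
\tag{1}
$$

where $a^\dagger(f)$ creates a ground-state atom in the orbital $f$. We write $\langle A\rangle_\sigma={\rm Tr}\,\sigma A$. As in ref. [12], the reservoir state is maintained, reabsorption is neglected, and the gas rethermalizes between emissions, each of which changes its temperature only slightly. The temperature of the reservoir, its trap and its mean-field interaction with the BEC enter only through $\rho_e$, which we leave arbitrary.

Let $|i\rangle$ and $|j\rangle$ be exact eigenstates with $N$ and $N+1$ atoms, $P_i$ the thermal probabilities, and $\Gamma_{ji}=\sum_a|\langle j|a^\dagger(f_a)|i\rangle|^2$. With the chemical potential $\mu=F_{N+1}-F_N$, where $F$ is the free energy, we define

$$
G=\sum_{ij}P_i\Gamma_{ji}=1+M_N,\qquad Q=\sum_{ij}P_i\Gamma_{ji}\,(E_j-E_i-\mu).
\tag{2}
$$

Here $M_N$ is the trace of $\sigma$ with the one-body density matrix of the gas. Atoms arrive at the rate $\gamma G$, and each brings on average the energy $\mu+q$, with $q=Q/G$. The entropy therefore obeys $T\,dS/dN=q$, so that $q$ is the heat per loaded atom. We say that loading cools if it lowers $S/N$. The threshold is then given by

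$$
TS=Nq .
\tag{3}
$$

We show below that in the TF regime this agrees to within 7% with the criterion based on $T/T_c$, where $T_c$ is the critical temperature.

A first bound holds for any interaction strength. Since $P_i\,e^{-(E_j-E_i-\mu)/T}=P_j$, we have the identity $\sum_{ij}P_i\Gamma_{ji}e^{-(E_j-E_i-\mu)/T}=M_{N+1}$, which is of the type found by Jarzynski [19]. The inequality $x\ge1-e^{-x}$ then gives

$$
Q\ge\kappa T,\qquad \kappa=1-(M_{N+1}-M_N).
\tag{4}
$$

For a condensate much larger than the wavelength we shall find $\kappa\simeq1$. The pump then always adds entropy, and it cools only by sharing the entropy among more atoms.

For $T\ll T_c$ we use Bogoliubov theory. Let $\Phi>0$ be the Gross-Pitaevskii ground state normalized to $N$, and $n=\Phi^2$. We introduce $L_-=h+gn-\mu\ge0$, whose kernel is spanned by $\Phi$, and $L_+=L_-+2gn$. Denoting $\partial_N$ by a prime, we have $L_+\Phi'=\mu'\Phi$ and $\langle\Phi|\Phi'\rangle=1/2$. The equation $L_-\Phi=0$, evaluated at the maximum of $\Phi$, shows that $gn\le\mu$. The Cauchy-Schwarz inequality gives $\mu'=(2\langle\Phi|L_+^{-1}|\Phi\rangle)^{-1}\le\langle\Phi|L_+|\Phi\rangle/2N^2\le\mu/N$.

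The excitation energies $\epsilon_\nu$ are the eigenvalues of $\mathcal E=(L_-^{1/2}L_+L_-^{1/2})^{1/2}$ on the space orthogonal to $\Phi$ [20]. If $\chi_\nu$ are its real orthonormal eigenfunctions, the Bogoliubov equations are solved by

$$
d_\nu\equiv u_\nu+v_\nu=\epsilon_\nu^{-1/2}L_-^{1/2}\chi_\nu,\qquad
\phi_\nu\equiv u_\nu-v_\nu=\epsilon_\nu^{-1}L_+d_\nu .
\tag{5}
$$

These functions satisfy $\langle d_\nu|\phi_{\nu'}\rangle=\delta_{\nu\nu'}$ and $\langle\Phi|d_\nu\rangle=\langle\Phi'|\phi_\nu\rangle=0$.

Ref. [12] uses the functions $u_\nu^\perp,v_\nu^\perp$ projected orthogonally to $\psi_0=\Phi/\sqrt N$ [21]. Ours are $u_\nu=u_\nu^\perp+c_\nu\psi_0$ and $v_\nu=v_\nu^\perp-c_\nu\psi_0$, where the condition $\langle\Phi'|\phi_\nu\rangle=0$ fixes $c_\nu=-\sqrt N\langle\Phi'|\phi_\nu^\perp\rangle$. The extra terms belong in the emission amplitudes. Adding an atom moves the equilibrium field by $\Phi'$, so that relative to the new equilibrium each quasiparticle operator $b_\nu$ is displaced by $c_\nu/\sqrt N$. The displacement operator $1+\sum_\nu c_\nu(b_\nu^\dagger-b_\nu)/\sqrt N$ multiplies the large amplitude $\Phi$, and supplies exactly these terms.

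Between eigenstates with $N$ and $N+1$ atoms, the creation field thus acts as $\Phi+\sum_\nu(u_\nu b_\nu^\dagger+v_\nu b_\nu)$, as in the symmetry-breaking formulation [22]. With $U_\nu=\langle u_\nu|\sigma|u_\nu\rangle$, $V_\nu=\langle v_\nu|\sigma|v_\nu\rangle$ and $N_\nu=(e^{\epsilon_\nu/T}-1)^{-1}$, eq. (2) becomes

$$
G=1+M_c+M_{ex},\qquad Q=\sum_\nu\epsilon_\nu\left[(N_\nu+1)U_\nu-N_\nu V_\nu\right].
\tag{6}
$$

Here $M_c=\langle\Phi|\sigma|\Phi\rangle$ is the stimulation by the condensate, whose depletion is neglected at this order. The term $M_{ex}=\sum_\nu[N_\nu U_\nu+(N_\nu+1)V_\nu]$ is due to the non-condensed atoms, of density $n_{ex}$.

The sums can be controlled without knowing the modes. We have

$$
\sum_\nu\epsilon_\nu|d_\nu\rangle\langle d_\nu|=L_-,\qquad
\sum_\nu|d_\nu\rangle\langle\phi_\nu|=1-2|\Phi'\rangle\langle\Phi|,\qquad
\sum_\nu\epsilon_\nu|\phi_\nu\rangle\langle\phi_\nu|=L_+-2\mu'|\Phi\rangle\langle\Phi| .
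\tag{7}
$$

The first identity is the completeness of the $\chi_\nu$. The second is checked on the complete set formed by the $d_\nu$ and $\Phi'$. The third is the second multiplied by $L_+$. Taking traces with $\sigma$, we obtain

$$
\sum_\nu(U_\nu-V_\nu)=1-\partial_NM_c=\kappa,\qquad
\sum_\nu\epsilon_\nu(U_\nu+V_\nu)=\langle h+2gn-\mu\rangle_\sigma-\mu'M_c\equiv D,
\tag{8}
$$

where the derivative is taken at fixed $\sigma$.

We can now prove that the threshold exists and is unique. At $T=0$, $Q=\sum_\nu\epsilon_\nu U_\nu$, which vanishes only if the range of $\sigma$ is orthogonal to every $u_\nu$. Because of the recoil this range has dimension at least two, so it contains a normalized $f$ orthogonal to $\Phi$. If $f$ were orthogonal to every $u_\nu$, the first of eqs. (8) applied to $|f\rangle\langle f|$ would read $-\sum_\nu V_\nu=1$, which is impossible. Hence $Q>0$ at $T=0$.

In terms of the increasing function $B(y)=y/(1-e^{-y})$, eq. (3) reads

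$$
\frac{SG}{N}=\frac QT=\sum_\nu\left[U_\nu B(\epsilon_\nu/T)-V_\nu B(-\epsilon_\nu/T)\right].
\tag{9}
$$

The left-hand side increases strictly with $T$, from zero to infinity. The right-hand side starts at $+\infty$, and none of its terms increases with $T$. *For every trap, interaction strength and reservoir, Bogoliubov theory thus has exactly one threshold, and it is strictly positive.* Loading heats below it and cools above it. The root is physically meaningful if it lies well below $T_c$, a point to which we return at the end.

We next bound $Q$. Let $\Delta=1-\sum_\nu|d_\nu\rangle\langle d_\nu|=1-L_-^{1/2}\mathcal E^{-1}L_-^{1/2}$ and $A=L_-+2\mu$. From $0\le gn\le\mu$ we get $L_+\le A$ and $L_-^2\le\mathcal E^2\le L_-A$. Since the inverse square root reverses operator inequalities,

$$
0\le\Delta\le1-(L_-/A)^{1/2}\le1 .
\tag{10}
$$

It follows that

$$
\|\Delta A\Delta\|=\|A^{1/2}\Delta^2A^{1/2}\|\le\|A^{1/2}\Delta A^{1/2}\|\le\|A-(L_-A)^{1/2}\|\le2\mu .
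$$

Biorthogonality gives $(1-\Delta)\phi_\nu=d_\nu$, that is $v_\nu=-\Delta\phi_\nu/2$. The last of eqs. (7) then yields

$$
\sum_\nu\epsilon_\nu|v_\nu\rangle\langle v_\nu|\le\tfrac14\Delta L_+\Delta\le\mu/2 .
\tag{11}
$$

Now put $z_\nu=T-\epsilon_\nu N_\nu$, which lies between $0$ and $\min(T,\epsilon_\nu/2)$. By eqs. (6) and (8),

$$
Q-\kappa T=D-\sum_\nu\epsilon_\nu V_\nu-\sum_\nu z_\nu(U_\nu-V_\nu).
$$

This is at most $D$, because $z_\nu\le\epsilon_\nu$. For a lower bound we write $U_\nu-V_\nu=\langle d_\nu|\sigma|d_\nu\rangle-2\,{\rm Re}\langle d_\nu|\sigma|v_\nu\rangle$, and note that $\sum_\nu\langle d_\nu|\sigma|d_\nu\rangle\le1$ by eq. (10). The first term contributes at most $T$ to the last sum. The second contributes at most $2\sqrt{T/2}\sqrt{\mu/2}$, by the Cauchy-Schwarz inequality, $z_\nu^2/\epsilon_\nu\le T/2$ and eq. (11). Therefore

$$
D-\frac\mu2-T-\sqrt{\mu T}\;\le\;Q-\kappa T\;\le\;D .
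\tag{12}
$$

When the recoil energy is large compared with $\mu$ and $T$, the heat $Q$ thus reduces to the one-body average $D$, for any reservoir.

We turn to the gain $G$, and from now on take $V_{tr}=m\omega^2r^2/2$ with $\mu\gg\omega$. In this TF regime [23], $gn=\mu(1-r^2/R^2)$, $N=8\pi n(0)R^3/15$ and $\mu\propto N^{2/5}$. The edge of the profile is rounded over a layer of width $\ell\sim R(\omega/\mu)^{2/3}$. We assume that $(kR)^2=4E_r\mu/\omega^2$ is large.

Consider a wave $J(\vec r)=\int d\Omega\,\alpha(\Omega)e^{i\vec k\cdot\vec r}$ with $\int d\Omega\,|\alpha|^2=1$, and a non-increasing radial weight $w(r)\ge0$. Expanding in spherical harmonics, as for cooperative emission [17], gives

$$
\int d^3r\,w|J|^2=4\lambda^2\sum_{lm}|\alpha_{lm}|^2\int_0^\infty dr\,w(r)\,s_l^2(kr),\qquad s_l(x)=xj_l(x).
$$

The recurrence relations give $\frac{d}{dx}(s_{l-1}s_l)=s_{l-1}^2-s_l^2$ and $s_{l-1}+s_{l+1}=(2l+1)s_l/x$. The integrals $I_l(x)=\int_0^xs_l^2$ therefore obey $I_{l-1}-I_{l+1}=(2l+1)s_l^2/x\ge0$. Since $s_{-1}=\cos x$ and $s_0=\sin x$, every $I_l$ is at most $x/2+1/4$. Writing $w$ as a positive superposition of step functions, we find

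$$
\int d^3r\,w|J|^2\le C[w]\equiv\lambda^2\left(2\int_0^\infty w\,dr+\frac{w(0)}k\right).
\tag{13}
$$

This is an explicit form of the estimates known for radial weights [24]. For a weight that is not monotonic, $C[w]$ will refer to its smallest non-increasing radial majorant.

Let $\rho_e=|f\rangle\langle f|$, and let $W_m$ be the maximum of $W$. Then $M_c=\int d\Omega\,W|\langle\Phi e^{i\vec k\cdot\vec r}|f\rangle|^2\le W_m\sup_\alpha|\langle\Phi J|f\rangle|^2$, which eq. (13) bounds by $W_mC[n]$. The same argument applies to a density matrix $\sum_a|\varphi_a\rangle\langle\varphi_a|$. One takes a wave $J_a$ for each orbital, with $\sum_a\int|\alpha_a|^2=1$, and uses $|\sum_a\varphi_aJ_a|^2\le\sum_a|\varphi_a|^2\sum_a|J_a|^2$. By linearity, for every $\rho_e$,

$$
M_c\le\Lambda\equiv W_mC[n]\simeq\tfrac43W_m\lambda^2n(0)R,\qquad M_{ex}\le W_mC[n_{ex}] .
\tag{14}
$$

We quote numbers for dipole emission, $W_m=3/8\pi$. Then $\Lambda={\rm OD}/4$, where OD is the optical depth along a diameter for the cross section $3\lambda^2/2\pi$, and $N/\Lambda=\frac4{15}(kR)^2$. For $T\ll T_c$ the condensate dominates the column density, so that $C[n_{ex}]\ll C[n]$.

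Eq. (14) also controls $\kappa$. In the TF profile $\Phi'=\mu'/2g\Phi$, and cutting the integral at the boundary layer gives $\langle\Phi'|\Phi'\rangle\sim N^{-1}\ln(R/\ell)$. Hence $|1-\kappa|\le2(\Lambda\langle\Phi'|\Phi'\rangle)^{1/2}\sim\sqrt{\ln(R/\ell)}/kR$ for every reservoir, and we take this quantity to be small. Eqs. (3), (4) and (14) now show that, for $\Lambda\gg1$ and whatever the ratio $E_r/\mu$,

$$
S(T_{th})\ge\frac{\kappa N}{1+\Lambda+W_mC[n_{ex}]}\simeq\frac4{15}(kR)^2 .
\tag{15}
$$

The entropy at threshold is therefore at least of the order of the cross section of the cloud in units of $\lambda^2$.

The sharp limit follows from the fact that a large gain costs kinetic energy. Since $W$ is even, $K\equiv\langle p^2/2m\rangle_\sigma=E_r+\langle f|p^2|f\rangle/2m\ge E_r$. Using $k^2J=-\nabla^2J$ and integrating by parts,

$$
2k^2\langle\Phi J|f\rangle=\int d^3r\,\Phi\left(k^2J^*f+\nabla J^*\!\cdot\nabla f\right)+\int d^3r\,f\,\nabla\Phi\cdot\nabla J^* .
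\tag{16}
$$

The components of $\nabla J$ are waves of the same kind as $J$, with amplitudes $i\vec k\alpha$, so that $\int w|\nabla J|^2\le k^2C[w]$. By the Cauchy-Schwarz inequality, the first integral in eq. (16) is at most $(2k^2C[n])^{1/2}(2mK)^{1/2}$ in modulus. The second is at most $k\,C[|\nabla\Phi|^2]^{1/2}$. Thus

$$
M_c\le(1+\theta)^2\,\Lambda\,\frac K{2E_r},\qquad \theta^2=\frac{C[|\nabla\Phi|^2]}{2k^2C[n]} .
\tag{17}
$$

This bound is linear in $\rho_e$, so it holds for mixed states too. In the TF regime $|\nabla\Phi|^2\lesssim n(0)/R\ell$, and hence $\theta^2\lesssim1/k^2R\ell\ll\omega/E_r$.

On the other hand, $D\ge K-2\mu$, because $V_{tr}\ge0$ and $\mu'M_c\le N\mu'\le\mu$. With $\kappa\ge0$, eq. (12) gives $Q\ge K-3(\mu+T)\ge K[1-3(\mu+T)/E_r]$. We also have $1+M_{ex}\le(1+W_mC[n_{ex}])K/E_r$. The kinetic energy cancels in the ratio $Q/G$, and for $E_r>3(\mu+T)$ every reservoir obeys

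$$
q\ge\frac{2E_r-6(\mu+T)}{(1+\theta)^2\Lambda+2+2W_mC[n_{ex}]} .
\tag{18}
$$

To see that this is sharp, choose the $z$ axis along the maximum of $W$ and take $f=\Phi(\vec r)\,\xi(x,y)\,e^{ikz}$. Here $\xi$ is a smooth real profile centered on the axis, of width $r_0$ with $\sqrt{R/k}\ll r_0\ll R$. For this beam $K\simeq2E_r$, and eq. (12) gives $Q\simeq2E_r$ when $\mu,T\ll E_r$. The stimulated photons have transverse momenta $k_\perp\lesssim1/r_0$, so that $(k-k_z)R\ll1$ and $d\Omega=d^2k_\perp/k^2$. With $n_{col}(x,y)=\int n\,dz$, the normalization of $f$ is $\int dx\,dy\,\xi^2n_{col}=1$, and Parseval's theorem yields

$$
M_c\simeq W_m\lambda^2\int dx\,dy\,\xi^2n_{col}^2\simeq W_m\lambda^2n_{col}(0)\simeq\Lambda .
\tag{19}
$$

The beam therefore meets the bound (18). *For $\omega\ll\mu\ll E_r$, $T\ll\min(E_r,T_c)$ and $\Lambda\gg1$, the least heat per loaded atom over all reservoir states is, to leading order,*

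$$
q_{min}=\frac{2E_r}\Lambda=\frac{8E_r}{\rm OD},\qquad Nq_{min}=\frac{32}{15}\,\frac{E_r^2\mu}{\omega^2}.
\tag{20}
$$

To convert a heat into a temperature we need the entropy. For $T\gg(\mu\omega^2)^{1/3}$ it is given by the semiclassical Bogoliubov spectrum [25]. At a point where $V_{tr}-\mu=x$, an excitation of energy $\epsilon$ has kinetic energy $e=\sqrt{\epsilon^2+x^2}+x$ if $x<0$, and $e=\epsilon-x$ if $x>0$. The number $\mathcal N$ of modes below $\epsilon$, and the entropy, follow from

$$
\mathcal N(\epsilon)=\frac8{3\pi\omega^3}\int_{-\mu}^{\epsilon}dx\,\sqrt{\mu+x}\;e^{3/2},\qquad
S=\int_0^\infty dy\,\frac{y\,\mathcal N(Ty)}{4\sinh^2(y/2)} .
\tag{21}
$$

For $\epsilon\gg\mu$, $\mathcal N=\epsilon^3/6\omega^3$. For $\epsilon\ll\mu$ we may replace $\sqrt{\mu+x}$ by $\sqrt\mu$. The regions $x<0$ and $x>0$ then contribute $\frac65\epsilon^{5/2}$ and $\frac25\epsilon^{5/2}$ to $\int e^{3/2}dx$. This reproduces the known laws [25]

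$$
TS=4\zeta(4)\,\frac{T^4}{\omega^3}\quad(T\gg\mu),\qquad
TS=\frac{28\,\zeta(7/2)}{\sqrt\pi}\,\frac{\mu^{1/2}T^{7/2}}{\omega^3}\quad(T\ll\mu).
\tag{22}
$$

Let $T_{min}$ be the solution of $TS=Nq_{min}$. Below $T_{min}$ every reservoir heats, while the beam cools above it. Eqs. (20) and (21) determine it for any ratio $T/\mu$, and in the two limits

$$
T_{min}=
\begin{cases}
\dfrac{48^{1/4}}{\pi}\,(E_r^2\mu\omega)^{1/4}\simeq0.84\,(E_r^2\mu\omega)^{1/4}, & \mu^3\ll E_r^2\omega,\\[3mm]
\left(\dfrac{8\sqrt\pi}{105\,\zeta(7/2)}\right)^{2/7}(E_r^4\mu\omega^2)^{1/7}\simeq0.55\,(E_r^4\mu\omega^2)^{1/7}, & \mu^3\gg E_r^2\omega .
\end{cases}
\tag{23}
$$

Both values satisfy $(\mu\omega^2)^{1/3}\ll T_{min}\ll E_r$, as assumed. They increase with the number of atoms, as $N^{1/10}$ and $N^{2/35}$ respectively, whereas $T_{min}/T_c$ decreases.

Eq. (21) also lets us compare the cooling criteria. Since $T_c\propto N^{1/3}$, the ratio $T/T_c$ is stationary when $Nq/T=N\partial_NS+\frac13T\partial_TS$. The entropy is homogeneous of degree three in $(T,\mu)$, and $N\partial_N=\frac25\mu\partial_\mu$, so this condition becomes $Nq/T=S+\frac1{15}\mu\partial_\mu S$. By eq. (21), $\mathcal N$ increases with $\mu$ and $\mathcal N/\epsilon^{3/2}$ increases with $\epsilon$. Hence $T\partial_TS\ge\frac32S$ and $0\le\mu\partial_\mu S\le\frac32S$. As $q/T$ decreases with $T$, the two thresholds differ at most by a factor $1.1^{2/3}<1.07$.

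We now apply the theory to the tightly confined thermal reservoir of ref. [12], with trap frequency $\omega_e\gg\omega$, temperature $T_e$, and a size much smaller than $R$. Its momentum distribution is Gaussian, with the effective temperature $T_*=(\omega_e/2)\coth(\omega_e/2T_e)$. The reservoir sees a uniform condensate, in which $\epsilon_p^2=e_p(e_p+2\mu)$ and $u_p^2,v_p^2=(e_p+\mu\pm\epsilon_p)/2\epsilon_p$, with $e_p=p^2/2m$. For any ratio $E_r/\mu$, eq. (6) gives

$$
M_c=n(0)\left(\frac{2\pi}{mT_*}\right)^{3/2}e^{-E_r/T_*},\qquad
Q=\left\langle\frac{\epsilon_p+e_p+\mu}2+\frac{\epsilon_p}{e^{\epsilon_p/T}-1}\right\rangle_\sigma .
\tag{24}
$$

For $\mu,T\ll E_r$ this gives $Q\simeq E_r+3T_*/2$. If also $M_c\gg1$, the heat is smallest at $T_*=2E_r/\sqrt{15}$, where $q\simeq25.4\,E_r/n(0)\lambda^3$. The best reservoir of this kind thus deposits about $2R/\lambda$ times more heat than the beam.

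If instead $N$ is increased at fixed reservoir, eventually $Q\simeq\mu/2$ and $M_c\propto\mu$, so that $q$ tends to a constant. Eqs. (3) and (22) then give $T_{th}\propto N^{8/35}$ and $T_{th}/T_c\propto N^{-11/105}$. The decrease in units of $T_c$ agrees with the trend found in ref. [12]. The temperature itself rises, however, so loading does not cool the gas to $T=0$.

The loading dynamics can be integrated in each of these scaling regimes. Suppose that $S\propto N^{\beta_1}T^{\beta_2}$ and $q\propto N^{-\beta_3}$, and let $X=TS/Nq=(T/T_{th})^{\beta_2+1}$. The equation $T\,dS/dN=q$ becomes linear:

$$
\frac{dX}{d\ln N}=1+\frac1{\beta_2}-\left(1-\beta_3+\frac{\beta_1}{\beta_2}\right)X .
\tag{25}
$$

For the optimal beam $\beta_3=3/5$, and $X$ relaxes to $10/3$ or $35/12$ in the two limits of eq. (22). The temperature then settles at $1.35\,T_{min}$ or $1.36\,T_{min}$. For the tight reservoir at large $N$ it settles at $1.08\,T_{th}$. The trajectory thus tends to a fixed multiple of the threshold, rather than to the threshold itself.

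Finally, we ask whether the threshold lies below $T_c$ at all. This requires one further approximation, which is standard at leading order in $\mu/T_c$ [23]. We treat the thermal cloud as ideal, with $S/N=4\zeta(4)t^3/\zeta(3)$ and $t=T/T_c$, and apply the results above to a TF condensate of $N(1-t^3)$ atoms. Its column density scales as $(1-t^3)^{3/5}$, and that of the thermal cloud is smaller by a factor of order $\mu/T_c$. For $\mu\ll T_c\ll E_r$, some reservoir cools at the temperature $t$ if and only if

$$
t^4(1-t^3)^{3/5}>\frac{\zeta(3)}{2\zeta(4)}\,\frac{E_r}{\Lambda T_c},
\tag{26}
$$

with $\Lambda$ evaluated at $T=0$. The left-hand side has a single maximum, equal to $0.302$, at $t^3=20/29$. Cooling is therefore possible only if $\Lambda T_c>1.84\,E_r$, and it then occurs in one window of temperatures. For $\Lambda T_c\gg E_r$ the lower edge of the window is $T_{min}$. The upper edge marks the heating region near $T_c$ anticipated in ref. [12].

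As a leading-order estimate, $10^7$ sodium atoms in a trap with $\omega=2\pi\times20$ Hz have $E_r\simeq1250\,\omega$, $\mu\simeq48\,\omega$, $T_c\simeq200\,\omega$ and $\Lambda\simeq160$. Eq. (23) gives $T_{min}$ of roughly $0.4\,T_c$, and the window closes at about $6\times10^5$ atoms.

In this paper we have shown that the threshold of an optically loaded BEC is unique and positive, and we have found its lowest value over all reservoirs. Uniqueness and the bounds (12) are exact statements of Bogoliubov theory in any trap. The optimum (20) and the temperatures (23) are asymptotic results for a spherical TF condensate with $E_r\gg\mu$. For smaller recoil energies we have obtained the bound (15), but not the sharp constant.

These results constrain the steady state of a cw atom laser. If the extracted atoms carry the mean entropy $S/N$, the temperature at fixed $N$ relaxes to $T_{th}$. If they carry no entropy, eq. (4) shows that no steady state exists without an additional entropy sink.

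The optimal reservoir could be realized with a collimated beam in a long-lived internal state. The atoms would be transferred to the decaying state only inside the condensate, with a net momentum $k$ along the direction of strongest emission. Momentum matching of this kind was already used in refs. [10,11]. The longitudinal profile is not critical, since a profile that is flat across the diameter lowers the gain (19) only by the factor $3\pi^2/32\simeq0.93$. The optimum requires an optically thick cloud, so reabsorption, which we have neglected throughout, must be suppressed as in refs. [8,9] at the enhanced emission rate $\gamma G$.
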